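\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\title{On countable tightness and isomorphisms\\ of $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

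\begin{abstract}
\noindent
We show that the invariance of countable tightness of a compact space $K$ under isomorphisms of the Banach space $C(K)$ is independent of ZFC, granted the consistency of the Proper Forcing Axiom (PFA). Under $\diamondsuit$ we construct a Fr\'echet compactum $K$ and a compactum $L$ containing $[0,\omega_1]$ such that $C(K)$ and $C(L)$ are isomorphic. Under PFA we prove that the space of probability measures on a countably tight compactum is countably tight. Hence, under PFA, $K$ is countably tight exactly when $C(K)$ has Corson's property (C).
\end{abstract}

\section{Introduction}

A topological space is \textit{countably tight} if every point in the closure of a set $A$ lies in the closure of a countable subset of $A$. The basic example of a compact space without this property is the ordinal interval $[0,\omega_1]$.

This paper deals with the following question: if the Banach spaces $C(K)$ and $C(L)$ are isomorphic and $K$ is countably tight, must $L$ be countably tight? Positive answers are known under restrictions on the operator, and then an embedding $T:C(L)\to C(K)$ suffices. Jarosz \cite{Jarosz} proved that $L$ is a continuous image of a closed subset of $K$ if $\|T\|\|T^{-1}\|<2$. Plebanek \cite[Theorem 4.3 and Corollary 6.5]{PlePos} proved that countable tightness passes from $K$ to $L$ if $T$ is positive, or if $y\mapsto\|T^*\delta_y\|$ is continuous. Okunev answered the analogous question for the pointwise topology positively \cite{Oku1}, and showed that the Fr\'echet property is not an invariant \cite{Oku2}. For arbitrary isomorphisms, \cite[Theorem 6.1]{PleIso} gives a $\pi$-base of $L$ whose members have countably tight closures. As far as we know, neither a consistent counterexample nor a consistent positive answer has been given.

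The natural Banach space counterpart of countable tightness is Corson's property (C). Let $P(K)$ be the space of Radon probability measures on $K$. By a result of Pol \cite{Pol},
\[
P(K)\text{ is countably tight}\ \Rightarrow\ C(K)\text{ has (C)}\ \Rightarrow\ K\text{ is countably tight}.
\]
The first implication can be reversed under MA$(\omega_1)$ \cite{FPR}, and under PFA this extends to dual balls of arbitrary Banach spaces \cite{MCP}. The second cannot be reversed under CH, because of the first countable compacta with non-separable measures constructed by Haydon \cite{Haydon} and Kunen \cite{Kunen}; see \cite[Theorem 5.6]{PS}. To our knowledge it has been open whether it can be reversed in some model. The closest result is that, consistently, $P(K)$ is first countable whenever $K$ is \cite{PleFirst}.

Our example uses a splitting that appears in Somaglia's proof that $C(T)$ is Plichko for every compact tree $T$ of height less than $\omega_1\cdot\omega$ \cite[Proposition 4.4]{Som}. There a function $f$ is replaced by the differences $f-f\circ r$, where $r$ retracts the tree onto its part up to a level of cofinality $\omega_1$. This removes the topological obstruction located on those levels without changing the Banach space. By itself such a splitting cannot lower the tightness, since a compactum $L$ with a retract $F$ embeds into $F\times L/F$. We combine it with a second extension operator from $F$ to $L$, whose average along the fibres of $r$ is zero. The difference of the two extensions embeds $C(F)$ complementably into $C(L/F)$, and so the retract can be discarded altogether.

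In this way we obtain, under $\diamondsuit$, a Fr\'echet compactum $K$ and a compactum $L\supset[0,\omega_1]$ with $C(K)$ isomorphic to $C(L)$. The construction also gives an embedding of distortion $3$ which does not preserve countable tightness, and we prove in ZFC that no smaller distortion is possible. In the opposite direction, we prove that under PFA the three conditions displayed above are equivalent. Thus both questions are independent of ZFC, relative to the consistency of a supercompact cardinal.

The rest of this section fixes the notation. Section 2 introduces the bundles over $\omega_1$ from which the example is built. Section 3 contains the example and the optimality of the constant $3$. Section 4, which does not depend on Sections 2 and 3, contains the results under PFA.

All topological spaces are Hausdorff and all Banach spaces are real. The symbol $\cong$ denotes isomorphism of Banach spaces, and the \textit{distortion} of an isomorphic embedding $T$ is $\|T\|\|T^{-1}\|$. Sets of measures carry the weak$^*$ topology. A Banach space has \textit{property (C)} if every family of closed convex sets with empty intersection has a countable subfamily with empty intersection. A topological space is \textit{Fr\'echet} if every point in the closure of a set is the limit of a sequence from that set. Countable tightness of compact spaces is preserved by closed subspaces, continuous images and finite products; see \cite[3.12.8]{Eng}.

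For a subset $A$ of a compact space, $\cl_\omega A$ is the union of the closures of the countable subsets of $A$. We call $A$ \textit{countably closed} if $A=\cl_\omega A$. The space is countably tight if and only if all its countably closed subsets are closed. Countably closed sets are stable under intersections, finite products, and images and preimages by continuous maps between compact spaces. A decreasing sequence of nonempty countably closed sets has nonempty intersection.

\section{Basic notions on bundles over $\omega_1$}

We first record the splitting used in \cite[Proposition 4.4]{Som}. For its general background see \cite{Pel}.

\begin{lem}\label{split}
Let $r$ be a continuous retraction of a compact space $L$ onto $F$. Then $C(L)\cong C(F)\oplus C_0(L\setminus F)$.
\end{lem}

\begin{proof}
The operator $f\mapsto(f|_F,(f-f\circ r)|_{L\setminus F})$ has the bounded inverse $(g,h)\mapsto g\circ r+h$, where $h$ is extended by zero.
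\end{proof}

Let $G$ be a countable group with identity $e$.

\begin{defn}
A family $c(\alpha,\eta)\in G$, $\alpha\le\eta<\omega_1$, is \textit{coherent} if for all $\eta,\zeta<\omega_1$ the map $\alpha\mapsto c(\alpha,\zeta)c(\alpha,\eta)^{-1}$ is locally constant on $[0,\min\{\eta,\zeta\}]$.
\end{defn}

The next recursion is modelled on Todor\v{c}evi\'c's walks on ordinals \cite{TodWalks}.

\begin{lem}\label{ladder}
For each countable limit ordinal $\delta>0$ let $(\delta_n)_{n<\omega}$ increase strictly to $\delta$, and let $g^\delta_n\in G$. Then there is a coherent family with $c(\delta_n,\delta)=g_n^\delta$ for all $\delta$ and $n$.
\end{lem}

\begin{proof}
Put $c(\eta,\eta)=e$, and $c(\alpha,\eta+1)=c(\alpha,\eta)$ for $\alpha\le\eta$. For a limit $\delta$ let $J_0=[0,\delta_0]$ and $J_n=(\delta_{n-1},\delta_n]$, and put
\[
c(\alpha,\delta)=g_n^\delta\, c(\alpha,\delta_n)\qquad(\alpha\in J_n).
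\]
Coherence follows by induction on $\max\{\eta,\zeta\}$, the successor step being immediate. If $\eta<\delta$ and $\delta$ is a limit, then $[0,\eta]$ is covered by finitely many of the clopen sets $J_n$. On $J_n\cap[0,\eta]$ the map in question is $g_n^\delta c(\alpha,\delta_n)c(\alpha,\eta)^{-1}$, which is locally constant by the induction hypothesis.
\end{proof}

Fix a coherent family. By a \textit{$G$-space} we mean a second countable locally compact space $X$ on which $G$ acts by homeomorphisms. Consider the sets $B(X)=\omega_1\times X$ and $B_\eta(X)=[0,\eta]\times X$, and the \textit{charts}
\[
\Phi_\eta:B_\eta(X)\to[0,\eta]\times X,\qquad \Phi_\eta(\alpha,x)=(\alpha,c(\alpha,\eta)x).
\]
For $\eta\le\zeta$, coherence makes $\Phi_\zeta\Phi_\eta^{-1}$ a homeomorphism of the topological product $[0,\eta]\times X$. Hence $B(X)$ has a unique topology in which every $B_\eta(X)$ is open and every $\Phi_\eta$ is a homeomorphism onto this product. We call $B(X)$ the \textit{bundle} with fibre $X$.

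\begin{lem}\label{bundle}
Let $X$ be a $G$-space.
\begin{enumerate}[$(i)$]
\item $B(X)$ is locally compact, and each $B_\eta(X)$ is clopen and second countable.
\item A function $f$ belongs to $C_0(B(X))$ if and only if, for some $\eta$, it vanishes outside $B_\eta(X)$ and $f\circ\Phi_\eta^{-1}\in C_0([0,\eta]\times X)$.
\item If $X'\subset X$ is invariant and closed (open), then $B(X')$ is a closed (open) subspace of $B(X)$. In particular, a fixed point of $G$ gives a closed copy of $[0,\omega_1)$.
\item A continuous proper equivariant map $\varphi$ between $G$-spaces induces a continuous proper map $(\alpha,x)\mapsto(\alpha,\varphi(x))$ between their bundles.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $B_\eta(X)$ form an increasing open cover of length $\omega_1$, so every $\sigma$-compact set lies in one of them. This applies to $\{f\neq0\}$ when $f\in C_0(B(X))$. All the assertions can now be read in the charts, since $[0,\eta]$ is clopen in $[0,\zeta]$ for $\eta\le\zeta$ and equivariant maps commute with the charts.
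\end{proof}

\section{Banach spaces of continuous functions on bundles}

In this section we show that collapsing a retract to a point may remove all uncountable tightness from a compact space and leave its space of continuous functions unchanged.

\begin{thm}\label{example}
Assume $\diamondsuit$. There are a compact space $L$ and a retract $F$ of $L$ such that, for $K=L/F$, the following hold.
\begin{enumerate}[$(1)$]
\item $K$ is Fr\'echet, and all its points but one have countable character.
\item $F$ contains a copy of $[0,\omega_1]$. Thus neither $F$ nor $L$ is countably tight.
\item $C(K)\cong C(L)$.
\item $C(F)$ embeds into $C(K)$ with distortion at most $3$.
\end{enumerate}
\end{thm}

We first choose the group and the fibres. Let $\Omega=2^\omega$ carry the usual product measure $\lambda$, let $0$ be the zero sequence, and let $\Omega'=\Omega\setminus\{0\}$. Let $G$ be the countable group of all maps
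\[
s^\frown t\mapsto\rho(s)^\frown t\qquad(s\in2^n,\ t\in\Omega),
\]
where $n<\omega$ and $\rho$ is a permutation of $2^n$ fixing the zero word. It preserves $\lambda$ and fixes $0$. Moreover,
\begin{equation}\label{orbit}
0\in\overline{Gt}\qquad\text{for every }t\in\Omega',
\end{equation}
because for large $n$ the word $t|n$ is nonzero and can be moved to $0^{n-1}1$.

Let $G$ act on $Q=[0,1]^G$ by $(gq)(h)=q(hg)$. This action respects coordinatewise multiplication and fixes the constants $\mathbf 0$ and $\mathbf 1$. Put
\[
X=\omega\times(Q\setminus\{\mathbf 0\}),
\]
with $G$ acting trivially on $\omega$. On products we use the diagonal action. For $x=(n,q)\in\omega\times Q$ and $q'\in Q$ we write $q'x=(n,q'q)$.

Let $d(t)=\sum_n2^{-n}t_n$. For $(t,u)\in\Omega^2\setminus\{(0,0)\}$ define $\pi(t,u)\in Q$ by
\[
\pi(t,u)(h)=\frac{d(ht)}{d(ht)+d(hu)}\qquad(h\in G).
\]
The map $\pi$ is continuous, and its coordinates are positive on $\Omega'\times\Omega'$. For $t,u\in\Omega'$ and $g\in G$ we have
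\begin{equation}\label{pi}
\pi(gt,gu)=g\pi(t,u),\qquad \pi(0,u)=\mathbf 0,\qquad\pi(u,0)=\mathbf 1.
\end{equation}

The following proposition holds in ZFC, for every coherent family.

\begin{prop}\label{operators}
The formulas
\begin{align*}
Tf(\alpha,x,t)&=f(\alpha,x)-\int_{\Omega'}\big[f(\alpha,\pi(u,t)x)-f(\alpha,\pi(t,u)x)\big]\,d\lambda(u),\\
Sh(\alpha,x)&=\int_{\Omega'}h(\alpha,x,t)\,d\lambda(t)
\end{align*}
define an operator $T$ from $C_0(B(X))$ to $C_0(B(X\times\Omega'))$ and an operator $S$ in the opposite direction. They satisfy $\|T\|\le3$, $\|S\|\le1$ and $ST=\mathrm{id}$.
\end{prop}

\begin{proof}
By \eqref{pi} and the invariance of $\lambda$, the formulas are unchanged when $x$ and $t$ are moved by the same element of $G$. So they have the same form in each chart. By Lemma \ref{bundle}$(ii)$, it suffices to work with the topological products $[0,\eta]\times X$ and $[0,\eta]\times X\times\Omega'$.

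Regard $f\in C_0([0,\eta]\times X)$ as an element of $C_0([0,\eta]\times\omega\times Q)$ which vanishes where the last coordinate is $\mathbf 0$. The formula for $Tf$ then makes sense on the metrizable space $[0,\eta]\times\omega\times Q\times\Omega$. By dominated convergence it defines a continuous function there. This function vanishes where the $Q$-coordinate is $\mathbf 0$, and it tends uniformly to zero as the $\omega$-coordinate tends to infinity. By \eqref{pi} it also vanishes for $t=0$:
\[
Tf(\alpha,x,0)=f(\alpha,x)-[f(\alpha,x)-0]=0.
\]
Hence $Tf\in C_0([0,\eta]\times X\times\Omega')$. Likewise, $Sh$ is continuous by dominated convergence. It vanishes at infinity because $\{|Sh|>\varepsilon\}$ lies in the projection of the compact set $\{|h|\ge\varepsilon\}$.

The norm estimates are immediate. The integrand in the definition of $T$ changes sign when $t$ and $u$ are exchanged. By Fubini's theorem its double integral is zero, so $STf=f$.
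\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Applying $\diamondsuit$ to subsets of $\omega_1\times\omega$, fix maps $s_\delta:\delta\to\Omega$, $\delta<\omega_1$, such that $\{\delta:s|\delta=s_\delta\}$ is stationary for every $s:\omega_1\to\Omega$.

Let $\delta>0$ be a countable limit ordinal. If $\{\alpha<\delta:s_\delta(\alpha)\ne0\}$ is cofinal in $\delta$, choose in this set a sequence $(\delta_n)$ increasing strictly to $\delta$. Then use \eqref{orbit} to choose $g_n^\delta\in G$ with
\begin{equation}\label{guess}
g_n^\delta\, s_\delta(\delta_n)\to0.
\end{equation}
For the other limit ordinals choose $(\delta_n)$ and $(g_n^\delta)$ arbitrarily. We use the coherent family given by Lemma \ref{ladder}.

Let $L=B(X\times\Omega)\cup\{\infty\}$ be the one-point compactification, and let $F=B(X\times\{0\})\cup\{\infty\}$. The map $(x,t)\mapsto(x,0)$ is proper and equivariant, so it induces a continuous retraction of $L$ onto $F$. By Lemma \ref{bundle}$(iii)$, the spaces $F$ and $K=L/F$ are the one-point compactifications of $B(X)$ and $B(X\times\Omega')$, respectively.

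$(1)$ Every point of $B(X\times\Omega')$ has countable character. Let $A\subset B(X\times\Omega')$ with $\infty\in\overline A$. If $A\subset B_\eta(X\times\Omega')$ for some $\eta$, then a sequence in $A$ converges to $\infty$, because $B_\eta(X\times\Omega')\cup\{\infty\}$ is metrizable.

Otherwise $A$ meets uncountably many fibres. In each of them choose a point $a_\alpha=(\alpha,x_\alpha,s(\alpha))\in A$, and put $s(\alpha)=0$ for the remaining $\alpha$. There is a limit point $\delta$ of $\{\alpha:s(\alpha)\ne0\}$ with $s|\delta=s_\delta$. By \eqref{guess}, the last coordinate of $\Phi_\delta(a_{\delta_n})$ tends to $0\notin\Omega'$. Hence $(a_{\delta_n})$ eventually leaves every compact subset of the closed set $B_\delta(X\times\Omega')$, that is, $a_{\delta_n}\to\infty$.

$(2)$ The fixed point $(0,\mathbf 1)\in X$ gives a closed copy of $[0,\omega_1)$ in $B(X)$. Its closure in $F$ is its one-point compactification, which is $[0,\omega_1]$.

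$(3)$ Put $E_0=C_0(B(X))$ and $E=C_0(B(X\times\Omega'))$. As a $G$-space, $X$ is the disjoint sum of two copies of itself, so $E_0\cong E_0\oplus E_0$. By Proposition \ref{operators}, $E\cong E_0\oplus\ker S$. Therefore $E_0\oplus E\cong E$, as in Pe{\l}czy\'nski's decomposition method. Lemma \ref{split} now gives
\[
C(L)\cong C(F)\oplus E\cong\R\oplus E_0\oplus E\cong\R\oplus E\cong C(K).
\]

$(4)$ Extend $T$ to $C(F)$ and $S$ to $C(K)$ by $T1=1$ and $S1=1$. The formulas of Proposition \ref{operators} remain valid away from $\infty$, and so do the norm estimates. Since $ST=\mathrm{id}$, we get $\|f\|\le\|Tf\|\le3\|f\|$.
\end{proof}

We next show, in ZFC, that the constant in $(4)$ is optimal. Test functions like $1+2g$ below go back to Gordon's work on the constant $3$ for derived sets \cite{Gordon}.

\begin{prop}\label{three}
Suppose that $C(L)$ embeds into $C(K)$ with distortion less than $3$. If $K$ is countably tight (Fr\'echet), then so is $L$.
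\end{prop}

\begin{proof}
Let $\|f\|\le\|Tf\|\le C\|f\|$ with $C<3$, and put $\varepsilon=(3-C)/2$. The compact set $N=\{\pm T^*\delta_y:y\in K\}$ is a continuous image of two copies of $K$, so it is countably tight (Fr\'echet). For $x\in L$ let $P_x$ be the set of continuous $f:L\to[0,1]$ which equal $1$ near $x$. The set
\[
\Gamma=\{(\nu,x)\in N\times L:\ \nu(f)\ge\varepsilon\text{ for all }f\in P_x\}
\]
is closed. If $(\nu,x)\in\Gamma$, then $\nu(\{x\})\ge\varepsilon$ by regularity. So each $\nu$ is related to at most $C/\varepsilon$ points.

Given $f_1,\dots,f_n\in P_x$, let $g=\min_if_i$ and choose $\nu\in N$ with $\nu(1+2g)\ge3$. Since $\|1+2g-2f_i\|\le1$, we get $2\nu(f_i)\ge3-C$ for all $i$. By compactness of $N$, the set $\Gamma$ projects onto $L$.

Thus $L$ is the image of $N$ under an upper semicontinuous map whose values have bounded finite size. Such maps between compacta preserve countable tightness and the Fr\'echet property \cite[Lemma 3.1]{PlePos}; see also \cite{Oku1}.
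\end{proof}

\begin{problem}
Does CH suffice for the conclusion of Theorem \ref{example}?
\end{problem}

\section{Characterization of countably tight compacta under PFA}

The goal of this section is the following theorem, which shows that Theorem \ref{example} needs an additional axiom.

\begin{thm}\label{pfa}
Assume PFA. For a compact space $K$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item $K$ is countably tight;
\item $P(K)$ is countably tight;
\item the unit ball of $C(K)^*$ is weak$^*$ sequential;
\item $C(K)$ has property (C).
\end{enumerate}
\end{thm}

We shall use three known results.
\begin{itemize}
\item (Balogh \cite{Balogh}) Under PFA, every countably tight compact space is sequential.
\item (Fremlin \cite{Fremlin}) Under MA$(\omega_1)$, a compact space carrying a Radon probability measure with non-separable measure algebra maps continuously onto $[0,1]^{\omega_1}$.
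\item (Pol \cite[Lemma 3.2]{Pol}) $C(K)$ has (C) if and only if every measure in the closure of a set $A\subset P(K)$ lies in the closed convex hull of a countable subset of $A$.
\end{itemize}
We give the easy implications first. The proof of $(i)\Rightarrow(ii)$ needs several lemmas and is completed at the end of the section.

\begin{proof}[Proof of Theorem \ref{pfa}, $(ii)\Leftrightarrow(iii)$ and $(ii)\Rightarrow(iv)\Rightarrow(i)$]
The dual ball is the image of $P(K)^2\times[0,1]$ under $(\mu,\nu,t)\mapsto t\mu-(1-t)\nu$. So $(ii)$ implies $(iii)$ by Balogh's theorem, and the converse is trivial. By Pol's criterion, $(ii)$ implies $(iv)$. Applied to Dirac measures, the same criterion shows that $(iv)$ implies $(i)$.
\end{proof}

From now on we assume PFA and suppose, towards a contradiction, that $K$ is countably tight and $P(K)$ is not. We shall force an uncountable free sequence in $Z=K\times K$. The scheme, a maximal filter together with finite chains of elementary submodels, comes from the work on the Moore--Mr\'owka problem \cite{Balogh,Dow} and from Todor\v{c}evi\'c's method of side conditions \cite{TodPart}. The difficulty is that our filter consists of sets of measures, and so does not select points of $Z$. We use random points instead, all defined on one probability algebra.

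The space $Z$ is countably tight. By Fremlin's theorem, every member of $P(Z)$ has a separable measure algebra. Let $\Delta$ be the diagonal of $Z$. Fix a countably closed set $Y_0\subset P(K)$ and a measure $\mu\in\overline{Y_0}\setminus Y_0$. Let $Y$ be the set of $\theta\in P(Z)$ whose first marginal is in $Y_0$ and whose second marginal is $\mu$. Then $Y$ is countably closed, and $\theta(\Delta)<1$ for every $\theta\in Y$.

\begin{lem}\label{coupling}
For every open $O\supset\Delta$ there is $\theta\in Y$ with $\theta(O)=1$.
\end{lem}

\begin{proof}
By compactness there are a continuous $\varphi:K\to\R^n$ and $\varepsilon>0$ such that $|\varphi(x)-\varphi(y)|<\varepsilon$ implies $(x,y)\in O$. The image of $Y_0$ in the metrizable space $P(\varphi(K))$ is closed. So some $\nu\in Y_0$ has the same image as $\mu$.

Divide $\varphi(K)$ into finitely many Borel sets of diameter less than $\varepsilon$, and let $A_i$ be their preimages. Then $\nu(A_i)=\mu(A_i)$. Using Radon products, take
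\[
\theta=\sum_{\mu(A_i)>0}\mu(A_i)^{-1}\,(\nu|_{A_i})\otimes(\mu|_{A_i}).\qedhere
\]
\end{proof}

For a closed neighbourhood $V$ of $\Delta$ put $Y_V=\{\theta\in Y:\theta(V)=1\}$. By Lemma \ref{coupling}, all these sets belong to some maximal family $\cF$ of countably closed subsets of $Y$ with the finite intersection property. A countably closed subset of $Y$ which meets every member of $\cF$ belongs to $\cF$. In particular, $\cF$ is closed under countable intersections. We shall use the following consequence.
\begin{itemize}
\item[$(*)$] Let $F\in\cF$ and $\psi:F\to\R$. If all the sets $\{\psi\le c\}$ are countably closed, then $\psi$ is constant on a member of $\cF$.
\end{itemize}
Indeed, for each rational $c$ some member of $\cF$ is contained in $\{\psi\le c\}$ or in $\{\psi>c\}$, and it suffices to intersect these members.

For $c>0$ let $\cD_c$ be the set of pairs $(\theta,g)$ with $\theta\in P(Z)$, $g\in L_\infty(\theta)$ and $|g|\le c$. We identify $(\theta,g)$ with the pair of measures $(\theta,g\theta)$, which makes $\cD_c$ compact. If $\Psi:\R\to\R$ is convex and continuously differentiable, then
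\begin{equation}\label{lsc}
\int\Psi(g)\,d\theta=\sup_{u\in C(Z)}\int\big(\Psi(u)+\Psi'(u)(g-u)\big)\,d\theta .
\end{equation}
Hence the left-hand side is lower semicontinuous on $\cD_c$.

\begin{defn}
A \textit{field} is a uniformly bounded family $h=(h_\theta)_{\theta\in Y}$, $h_\theta\in L_\infty(\theta)$, with the following property for some $F\in\cF$: whenever a net $(\theta_i)$ in a countable subset of $F$ converges to $\theta$, we have $h_{\theta_i}\theta_i\to h_\theta\theta$. Equivalently, $\{(\theta,h_\theta):\theta\in F\}$ is countably closed. The fields form a vector space, denoted by $\cH$.
\end{defn}

For example, the constant family $1_\Delta$ is a field. Indeed, by $(*)$ the lower semicontinuous function $\theta\mapsto\theta(Z\setminus\Delta)$ is constant on some $F\in\cF$. For a net as above, every cluster point of $(1_\Delta\theta_i)$ is a nonnegative measure carried by $\Delta$, dominated by $\theta$, and of mass $\theta(\Delta)$. It therefore equals $1_\Delta\theta$.

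Let $I\subset\cH$ be countable. By \eqref{lsc} and $(*)$, there is a member of $\cF$ on which $\theta\mapsto\int\exp(h_\theta)\,d\theta$ is constant for every rational linear combination $h$ of elements of $I$. On that member, the joint distribution of $(h_\theta)_{h\in I}$ under $\theta$ does not depend on $\theta$. Call it $m_I$. These distributions are consistent. By Kolmogorov's theorem, there are random variables $\hat h$, $h\in\cH$, on a probability algebra $\cR_0$ such that $(\hat h)_{h\in I}$ has distribution $m_I$ for each countable $I$.

A \textit{frame} is a pair $a=(I,\theta)$ such that $I\subset\cH$ is countable, $\theta\in Y$, and $(h_\theta)_{h\in I}$ has distribution $m_I$. Let $\Fr$ be the set of frames. For a frame $(I,\theta)$, the complete subalgebra of the measure algebra of $\theta$ generated by $(h_\theta)_{h\in I}$ is canonically isomorphic to the one generated by $(\hat h)_{h\in I}$ in $\cR_0$.

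Two probability algebras can be amalgamated over a common complete subalgebra by means of the relatively independent product \cite[\S458]{FremlinMT}. We do this for one frame at a time, taking completions at limit stages. The result is a probability algebra $(\cR,m)\supset\cR_0$ and, for each frame $a=(I,\theta)$, a measure-preserving embedding $B\mapsto[B]_a$ of the measure algebra of $\theta$ into $\cR$. The induced map $g\mapsto g^a$ on $L_\infty(\theta)$ satisfies
\begin{equation}\label{glue}
(h_\theta)^a=\hat h\qquad(h\in I).
\end{equation}
One may read $[B]_a$ as the event that the random point attached to $a$ lies in $B$.

A set of frames is \textit{small} if, for some countable $J\subset\cH$ and some $F\in\cF$, it contains no $(I,\theta)$ with $J\subset I$ and $\theta\in F$. Countable unions of small sets are small. So, for a function $r:\Fr\to\cR$, the elements $v\in\cR$ for which $\{a:r(a)\not\le v\}$ is small are closed under countable meets. One of them has minimal measure and is therefore the least. We denote it by $\Lambda(r)$.

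Fix a sufficiently large regular cardinal $\kappa$. A \textit{model} is a countable $M\prec H(\kappa)$ having as elements $Z$, $\Delta$, $Y$, $\cF$, $(\cR,m)$, the family $(\hat h)_{h\in\cH}$ and the family of embeddings. A \textit{node} is a pair $(M,\theta)$, where $M$ is a model and
\[
\theta\in\bigcap_{F\in\cF\cap M}\overline{F\cap M}.
\]
By compactness, every model occurs in a node.

If $(M,\theta)$ is a node, then $\theta$ belongs to every $F\in\cF\cap M$. By elementarity, $(h_\theta)_{h\in I}$ has distribution $m_I$ for every finite $I\subset\cH\cap M$. Thus $a=(\cH\cap M,\theta)$ is a frame, which we call \textit{the frame of the node}. Again by elementarity, $a$ lies in no small set belonging to $M$. Finally, \eqref{glue} applied to the field $1_\Delta$ shows that
\[
b_*=[Z\setminus\Delta]_a
\]
is the same nonzero element of $\cR$ for the frames of all nodes.

\begin{lem}\label{minimal}
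Let $\varepsilon>0$, and let $\cA\subset\cD_1$ consist of pairs $(\theta,g)$ with $\theta\in Y$, $g\ge0$ and $\int g\,d\theta\ge\varepsilon$. Suppose that the set of first coordinates of $\cA$ meets every member of $\cF$. Let $(M,\theta_0)$ be a node with $\cA\in M$. Then there is a field $h\in M$ with $0\le h\le1$ such that
\begin{enumerate}[$(a)$]
\item $\int gh_\theta\,d\theta\ge\varepsilon^2$ for all $(\theta,g)\in\cA$;
\item $\int fh_{\theta_0}\,d\theta_0\le\sup\{\int fg\,d\theta:(\theta,g)\in\cA\cap M\}$ for all $f\in C(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cB=\cl_\omega\cA$. Its members still satisfy $g\ge0$ and $\int g\,d\theta\ge\varepsilon$. Its set $F_0$ of first coordinates is countably closed and meets every member of $\cF$, so $F_0\in\cF$.

For $\theta\in F_0$ let $C_\theta$ be the closed convex hull of $\{g:(\theta,g)\in\cB\}$ in $L_2(\theta)$, and let $h_\theta$ be its element of least norm. Put $h_\theta=0$ for $\theta\notin F_0$. Then $0\le h\le1$, and $h\in M$ since it is definable from $\cA$ and $Y$. For $v\in C_\theta$, minimality gives
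\begin{equation}\label{hilbert}
\int vh_\theta\,d\theta\ge\|h_\theta\|_2^2,\qquad
\|v-h_\theta\|_2^2\le\|v\|_2^2-\|h_\theta\|_2^2 .
\end{equation}
As $\|h_\theta\|_2\ge\int h_\theta\,d\theta\ge\varepsilon$, this proves $(a)$.

We show that $h$ is a field. For $k\ge1$ let $\cB_k$ be the set of pairs $(\theta,\frac1k(g_1+\dots+g_k))$ with $(\theta,g_j)\in\cB$ for all $j$. This set is countably closed. By \eqref{lsc}, the infimum
\[
\psi_k(\theta)=\inf\{\|v\|_2^2:(\theta,v)\in\cB_k\}\qquad(\theta\in F_0)
\]
is attained, say at $v^k_\theta$, and the sets $\{\psi_k\le c\}$ are countably closed. By $(*)$ and elementarity there is $F\in\cF\cap M$, $F\subset F_0$, on which each $\psi_k$ has a constant value $c_k$. Averages are dense in $C_\theta$, so $\|h_\theta\|_2^2=c:=\inf_kc_k$ on $F$.

Let a net $(\theta_i)$ in a countable subset of $F$ converge to $\theta$, and let $(\theta,g)$ be a cluster point of $(\theta_i,h_{\theta_i})$. Fix $k$. Along a subnet, $(\theta_i,h_{\theta_i})\to(\theta,g)$ and $(\theta_i,v^k_{\theta_i})\to(\theta,v)$ for some $(\theta,v)\in\cB_k$. By \eqref{lsc} and \eqref{hilbert},
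\[
\|v\|_2^2\le c_k,\qquad\|v-g\|_2^2\le c_k-c,\qquad\|v-h_\theta\|_2^2\le c_k-c.
\]
Hence $\|g-h_\theta\|_2\le2\sqrt{c_k-c}$ for all $k$, and so $g=h_\theta$. Thus $F$ witnesses that $h$ is a field.

Let $s$ be the supremum in $(b)$. By elementarity, $\cB\cap M\subset\overline{\cA\cap M}$, so $\int fg\,d\theta\le s$ for $(\theta,g)\in\cB\cap M$. If $\theta\in F\cap M$, then $h_\theta$ is a norm limit of averages of functions $g$ with $(\theta,g)\in\cB\cap M$. Hence $\int fh_\theta\,d\theta\le s$. Since $\theta_0$ is in the closure of the countable set $F\cap M$, assertion $(b)$ follows.
\end{proof}

The next lemma is the central step. The open set $U$ in it need not belong to the model.

\begin{lem}\label{reflect}
Let $(M,\theta_0)$ be a node with frame $a_0$, and let $r:\Fr\to\cR$ belong to $M$. Then $r(a_0)\le\Lambda(r)$, and for every open $U\subset Z$,
\begin{equation}\label{refl}
\Lambda(r)\wedge[U]_{a_0}\le\bigvee_{a\in\Fr\cap M}\big(r(a)\wedge[U]_a\big).
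\end{equation}
\end{lem}

\begin{proof}
The small set $\{a:r(a)\not\le\Lambda(r)\}$ belongs to $M$, so it does not contain $a_0$. This proves the first assertion.

Let $\cR_M$ be the closure of $\cR\cap M$ in the measure metric. It is a complete subalgebra, and $\hat h$ is $\cR_M$-measurable for $h\in\cH\cap M$. For $a\in\Fr\cap M$, the range of $[\,\cdot\,]_a$ is separable and belongs to $M$, so it is contained in $\cR_M$. Hence the right-hand side $v$ of \eqref{refl} belongs to $\cR_M$.

Suppose that \eqref{refl} fails. By regularity there is $f\in C(Z)$ with $0\le f\le1_U$ and $\int_{\Lambda(r)\setminus v}f^{a_0}\,dm>0$. Let $\bar f$ be the conditional expectation of $f^{a_0}$ with respect to $\cR_M$. Since $\Lambda(r)\setminus v\in\cR_M$, there are $\gamma\in(0,1)$ and $w\in\cR_M$ such that
\[
0\ne w\le\Lambda(r)\setminus v\qquad\text{and}\qquad\bar f\ge\gamma\ \text{ on }w.
\]
By the minimality of $\Lambda(r)$, the set $\{a:r(a)\wedge w\ne0\}$ is not small. So, for some rational $\varepsilon\in(0,1)$, the set $\{a:m(r(a)\wedge w)>2\varepsilon\}$ is not small. Put $\delta=\gamma\varepsilon^2/2$ and choose $w'\in\cR\cap M$ with $m(w\triangle w')<\delta$. Then
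\[
\cS=\{a\in\Fr:m(r(a)\wedge w')\ge\varepsilon\}
\]
belongs to $M$ and is not small.

For $a=(I,\theta)\in\cS$ let $g_a$ be the density of $B\mapsto m(r(a)\wedge w'\wedge[B]_a)$ with respect to $\theta$. Lemma \ref{minimal} applies to the set $\cA$ of all these pairs $(\theta,g_a)$ and gives a field $h\in M$. As $\cS$ is not small, it contains a frame $a=(I,\theta)$ with $h\in I$. By Lemma \ref{minimal}$(a)$ and \eqref{glue},
\[
\varepsilon^2\le\int g_ah_\theta\,d\theta=\int_{r(a)\wedge w'}\hat h\,dm<\int_w\hat h\,dm+\delta .
\]
Thus $\int_w\hat h\,dm>\varepsilon^2/2$. Applying \eqref{glue} to $a_0$, we obtain
\[
\int fh_{\theta_0}\,d\theta_0=\int f^{a_0}\hat h\,dm=\int\bar f\,\hat h\,dm\ge\gamma\int_w\hat h\,dm>\delta.
\]
On the other hand, each member of $\cA\cap M$ is $(\theta,g_a)$ for some $a=(I,\theta)\in\cS\cap M$. For such a frame,
\[
\int fg_a\,d\theta\le m(r(a)\wedge w'\wedge[U]_a)\le m(w'\wedge v)\le m(w'\setminus w)<\delta .
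\]
This contradicts Lemma \ref{minimal}$(b)$.
\end{proof}

We can now define the forcing $\PP$. A condition is a finite set $p=\{(M_i,\theta_i,U_i):i<n\}$ such that
\begin{itemize}
\item $(M_i,\theta_i)$ is a node, with frame $a_i$;
\item $U_i\subset Z$ is open and $\overline{U_i}\cap\Delta=\emptyset$;
\item $(M_i,\theta_i,U_i)\in M_j$ for $i<j<n$;
\item $b(p):=b_*\wedge\bigwedge_{i\le j<n}[U_j]_{a_i}\ne0$.
\end{itemize}
The order is reverse inclusion.

If $(M,\theta)$ is a node and $p\in\PP\cap M$, then
\begin{equation}\label{extend}
p\cup\{(M,\theta,U)\}\in\PP\quad\text{for some }U.
\end{equation}
Indeed, choose an open $U$ with $\overline U\cap\Delta=\emptyset$ such that $(Z\setminus\Delta)\setminus U$ has measure less than $m(b(p))/(n+1)$ for $\theta$ and for every $\theta_i$. Each of the $n+1$ new factors then removes less than this amount from $b_*$, and $b(p)\le b_*$.

\begin{lem}\label{proper}
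The forcing $\PP$ is proper.
\end{lem}

\begin{proof}
Let $\chi$ be a sufficiently large regular cardinal. Let $N\prec H(\chi)$ be countable and contain $\PP$, $H(\kappa)$ and the objects listed in the definition of a model. Then $M=N\cap H(\kappa)$ is a model. Given $p\in\PP\cap N$, choose a node $(M,\theta)$ and an extension $p^+$ of $p$ as in \eqref{extend}. We show that $p^+$ is $(N,\PP)$-generic.

Let $D\in N$ be a dense open subset of $\PP$, and let $q\in D$ extend $p^+$. We must find a member of $D\cap N$ compatible with $q$. Write
\[
q=q_0\cup\{(M_i,\theta_i,U_i):1\le i\le k\},\qquad q_0\in M=M_1\in\dots\in M_k,
\]
and let $a_i$ be the frame of $(M_i,\theta_i)$. For $u\in\Fr^k$ let $D_u$ be the set of conditions in $D$ obtained by adding on top of $q_0$ exactly $k$ triples, whose frames form the sequence $u$. Define $R$ on sequences of at most $k$ frames by downward recursion:
\[
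R(u)=\bigvee_{q'\in D_u}b(q')\quad\text{if }|u|=k,\qquad
R(u)=\Lambda\big(a\mapsto R(u^\frown a)\big)\quad\text{if }|u|<k.
\]
Then $R\in N\cap H(\kappa)=M$. The function $a\mapsto R(a_1,\dots,a_{i-1},a)$ belongs to $M_i$. So the first assertion of Lemma \ref{reflect} gives
\[
b(q)\le R(a_1,\dots,a_k)\le R(a_1,\dots,a_{k-1})\le\dots\le R(\emptyset).
\]

Put $W=U_1\cap\dots\cap U_k$, so that $b(q)\le[W]_{a_1}$. We choose frames $a_1',\dots,a_k'\in M$ such that, for every $l\le k$,
\[
b_l:=b(q)\wedge R(a_1',\dots,a_l')\wedge\bigwedge_{1\le i\le l}[W]_{a_i'}\ne0 .
\]
For $l=0$ this has just been proved. Suppose that $b_l\ne0$ and $l<k$. The function $r(a)=R(a'_1,\dots,a'_l,a)$ belongs to $M$, and $b_l\le\Lambda(r)\wedge[W]_{a_1}$. By \eqref{refl} there is $a'_{l+1}\in\Fr\cap M$ with $b_l\wedge r(a'_{l+1})\wedge[W]_{a'_{l+1}}\ne0$. Hence $b_{l+1}\ne0$.

Let $u=(a'_1,\dots,a'_k)$. The join defining $R(u)$ is attained on a countable subset of $D_u$. By elementarity this subset can be taken in $N$, and is then contained in $N$. So some $q'\in D_u\cap N$ satisfies
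\[
b(q)\wedge b(q')\wedge\bigwedge_{1\le i\le k}[W]_{a'_i}\ne0.
\]
Since $q'\in M$, the triples of $q'\setminus q_0$ fit between $q_0$ and $(M_1,\theta_1,U_1)$. The displayed element is exactly $b(q\cup q')$. Thus $q\cup q'$ is a common extension of $q$ and $q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pfa}, $(i)\Rightarrow(ii)$]
By \eqref{extend}, for each $\alpha<\omega_1$ the conditions having a model that contains $\alpha$ are dense. By Lemma \ref{proper} and PFA, some filter meets all these dense sets. Ordered by the ordinals $M\cap\omega_1$, the triples in its union form a sequence $(M_\xi,\theta_\xi,U_\xi)_{\xi<\omega_1}$, each finite part of which is a condition.

For every $\xi$ and every finite $A\subset[\xi,\omega_1)$ we therefore have $\theta_\xi(\bigcap_{\eta\in A}U_\eta)>0$. By compactness we can choose
\[
z_\xi\in\supp\theta_\xi\cap\bigcap_{\eta\ge\xi}\overline{U_\eta}.
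\]
For each $\eta$ choose in $M_{\eta+1}$ a closed neighbourhood $V_\eta$ of $\Delta$ disjoint from $\overline{U_\eta}$. If $\xi>\eta$, then $Y_{V_\eta}\in\cF\cap M_\xi$. Hence $\theta_\xi(V_\eta)=1$ and $z_\xi\in V_\eta$. It follows that
\[
\overline{\{z_\xi:\xi\le\eta\}}\cap\overline{\{z_\xi:\xi>\eta\}}\subset\overline{U_\eta}\cap V_\eta=\emptyset\qquad(\eta<\omega_1).
\]
Take a point in $\bigcap_{\eta<\omega_1}\overline{\{z_\xi:\xi>\eta\}}$. It lies in the closure of $\{z_\xi:\xi<\omega_1\}$, but in the closure of no countable subset of this set. This contradicts the countable tightness of $Z$.
\end{proof}

\begin{cor}\label{final}
Assume PFA, and let $K$ and $L$ be compact spaces.
\begin{enumerate}[$(1)$]
\item If $K$ is countably tight and $C(L)$ embeds isomorphically into $C(K)$, then $L$ is countably tight.
\item If $P(K)$ and $P(L)$ are countably tight, then so is $P(K\times L)$. If $C(K)$ and $C(L)$ have property (C), then so does $C(K\times L)$.
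\end{enumerate}
\end{cor}

\begin{proof}
Property (C) is preserved by isomorphisms and passes to closed subspaces, and the product of two countably tight compacta is countably tight. Now apply Theorem \ref{pfa}.
\end{proof}

Theorem \ref{example} and Corollary \ref{final}$(1)$ give the independence announced in the introduction. Part $(2)$ answers Problems 5.1 and 5.8 of \cite{PS} positively under PFA. Under $\diamondsuit$ they have negative answers, by the example of Koszmider and Silber \cite{KS}. Our proof uses elementary submodels as side conditions, which leaves the following question.

\begin{problem}
Does Theorem \ref{pfa} follow from MA$(\omega_1)$?
\end{problem}

\end{document}
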